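\documentclass{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Lmax}{L_{\max}}
\newcommand{\Lmin}{L_{\min}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{Learning Optimal Equilibria and Mechanisms in Extensive-Form Games:\\ A Tight Rate of Convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
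\maketitle

\begin{abstract}
We determine how fast optimal equilibria and mechanisms can be computed deterministically from gradient feedback. Zhang et al.\ (2023) proved rates of $T^{-1/2}$ for the average strategy of the mediator and $T^{-1/4}$ for its last iterate. We give dynamics whose last iterate has error $O(\Lmax\sqrt{\Lmin}\,/\,T^{3/2})$. Here $\Lmax\ge\Lmin$ are the logarithms of the numbers of pure strategies of the mediator and the deviator, sorted by size. No Lagrange multiplier enters the bound, and a round takes time polynomial in the size of the game and of the mediator's decision problem.

We also prove a lower bound that matches our guarantee up to a constant factor for all deterministic algorithms, provided both sides have at least $T^3$ pure strategies. As a special case, an $\eps$-equilibrium of an $N\times N$ zero-sum game with $N\ge\eps^{-2}$ takes $\Theta(\eps^{-2/3}\log N)$ deterministic matrix-vector products. This closes the polylogarithmic gap between the upper bound of Karmarkar, O'Carroll and Sidford and the lower bound of Kornowski and Shamir.
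\end{abstract}

\section{Introduction}

How many rounds of self-play does it take to find the \emph{best} equilibrium of a game? The question covers welfare-maximizing correlated equilibria, revenue-maximizing sequential auctions and optimal persuasion schemes. In each case a mediator maximizes a linear objective subject to incentive constraints. The price of those constraints is not known in advance, and it can be enormous.

Zhang et al.~\cite{source} showed that the problem can be attacked by learning in a zero-sum game between the mediator and a \emph{deviator}. They let the Lagrange multiplier grow with the horizon $T$, and obtained a rate of $T^{-1/2}$ for the average strategy (their Corollary~3.4) and $T^{-1/4}$ for the last iterate (their Theorem~3.5). They left faster rates as an open direction. In this paper we identify the best possible rate, together with its dependence on the size of the game.

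\paragraph{Summary of Our Results}
Let $\Lmax\ge\Lmin$ be the logarithms of the numbers of pure strategies of the two sides, and put
\begin{equation}\label{eq:rho}
\rho(T)=\min\Big\{1,\frac{\Lmax}{T}\Big\}\cdot\min\Big\{1,\sqrt{\frac{\Lmin}{T}}\Big\}.
\end{equation}
We give deterministic dynamics in which the strategy played in round $T$ is within $O(\rho(T))$ of both optimality and incentive compatibility, for every $T$ (Theorem~\ref{thm:upper}). For $T\ge\Lmax$ this is a last-iterate rate of $T^{-3/2}$. The errors are summable, so the average strategy converges at rate $O(\sqrt{\Lmax\Lmin}/T)$. We then show that no deterministic algorithm beats $\rho(T)$ by more than a constant factor, unless the strategy sets are small compared with $T$ (Theorem~\ref{thm:lower}). Both bounds also hold for zero-sum matrix games (Corollary~\ref{cor:matrix}).

The upper bound rests on two ideas. First, the unknown payoffs become a variable of the regularizer. We maximize a single concave potential over the strategies \emph{and} over all payoff vectors consistent with the feedback so far. When our model of the game mispredicts, the set of consistent payoffs shrinks, and the resulting loss of potential pays for the mistake. Second, each strategy carries a guess of the optimal value, and every step splits the guesses at their median. This removes both the multiplier and the logarithmic cost of a binary search.

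Our rates count rounds of gradient feedback. The dynamics are centralized: they use the gradients of both sides, and they are not regret minimizers against arbitrary opponents. A round takes polynomial time, but costs much more than an iteration of counterfactual regret minimization.

\subsection{Related work}

The framework of mediator-augmented games is due to Zhang and Sandholm~\cite{ZS}, who solve it by linear programming when the utilities are given explicitly. Besides the rates above, Zhang et al.~\cite{source} analyze a binary search over a thresholded game that goes back to Farina et al.~\cite{FLFS}. With an $O(1/T)$ solver~\cite{Nem,RS} inside, that search outputs a strategy with error $O(\log T/T)$, up to factors depending on the game. Level-set methods in convex optimization are based on the same principle~\cite{Aravkin,DLL}.

The closest upper bound is that of Karmarkar, O'Carroll and Sidford~\cite{KOS25,KOS26}. They solve matrix games with $\eps^{-2/3}$ matrix-vector products, times a polylogarithmic factor in the dimensions and $1/\eps$. (They also report a claim of independent improvements by Jambulapati, which we have not seen.) We take from them the principle that a query either makes progress or reveals part of the matrix, as measured in a local Frobenius norm. Their algorithm, run on the normal form inside the binary search, would give a rate of $\mathrm{poly}(\Lmax,\log T)\,T^{-3/2}$. In an extensive-form game, however, the normal form is exponentially large and $\Lmax$ can be linear in the size of the tree. The hidden factor is then polynomial in the size of the game. We determine this factor and avoid the normal form.

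Kornowski and Shamir~\cite{KS} proved a deterministic lower bound of order $T^{-3/2}/\sqrt{\log N}$ for $N\times N$ games with $T\ge\log N$, using a chain of rank-one matrices orthogonal to past queries. Wu and Fang~\cite{WF} obtain the same power of $T$, with further logarithmic losses, for randomized algorithms. Tsuchiya~\cite{Tsu} builds such a chain from bounded vectors, with nested sets of surviving actions on one side and a multiplicatively updated mixed strategy on the other. This gives tight regret bounds and $\Omega(\log N)$ queries at constant accuracy. Our lower bound uses the same ingredients. In Tsuchiya's construction the surviving set halves in each round, so it lasts only about $\log N$ rounds. We remove a small fraction in each round and place the differences of the chain on the opposite side, which gives a tight bound for long horizons as well.

Our step has the shape of mirror prox~\cite{Nem}, and its step-size rule is analogous to that of Monteiro and Svaiter~\cite{MS} for second-order methods. Splitting at a median comes from probabilistic bisection~\cite{Hor}. We use linearity to recover gradients at strategies that were not played, as do Cai et al.~\cite{CLWZ}.

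\section{Preliminaries}\label{sec:prel}

We follow the setting of~\cite{ZS,source}. An extensive-form game with terminal nodes $Z$ has $n$ players with perfect recall and a mediator, agent $0$, who commits to its strategy. The utilities are $u_0,\dots,u_n:Z\to[0,1]$. The sequence-form polytopes are $\Xi$ for the mediator and $X_i$ for player $i$. Each player has a given \emph{direct} pure strategy $d_i$, such as reporting truthfully and obeying recommendations. Write $c^\top\mu=u_0(\mu,d)$ and $\mu^\top A_ix_i=u_i(\mu,x_i,d_{-i})-u_i(\mu,d)$. An optimal direct equilibrium is a solution of
\begin{equation}\label{eq:G}
\max_{\mu\in\Xi}\ c^\top\mu\quad\text{s.t.}\quad \mu^\top A_ix_i\le0\ \text{ for all } i \text{ and all } x_i\in X_i. \tag{G}
\end{equation}
Under the revelation principle it is optimal among all equilibria. We assume that \eqref{eq:G} is feasible, with solution $\mu^*$ and value $\OPT$. The \emph{error} of $\mu$ is the larger of its optimality gap and its equilibrium gap:
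\[
\err(\mu)=\max\Big\{\OPT-c^\top\mu,\ \max_i\max_{x_i\in X_i}\mu^\top A_ix_i\Big\}.
\]
This is a convex function with values in $[0,1]$.

\paragraph{Feedback}
In one \emph{round} the algorithm selects $\mu\in\Xi$ and $x_i\in X_i$ for all $i$. It observes $\sum_iA_ix_i$ and the vectors $A_i^\top\mu$. We take $c$ to be known. Together these are the gradients of the Lagrangian in~\cite{source}, where a round with $x=d$ reveals $c$. The algorithm knows the tree, the information sets and the chance probabilities, but not the players' utilities.

\paragraph{The deviator}
Let $\M$ be the set of reduced pure strategies of the mediator, with $|\M|\ge2$. Let $\D$ consist of all \emph{deviations} $(i,x_i)$ with $x_i$ pure, together with one symbol $\circ$ that tests the objective. Thus $\Lmax=\log\max\{|\M|,|\D|\}$ and $\Lmin=\log\min\{|\M|,|\D|\}$. For $a\in\M$ define
\[
F(a,\circ)=-c^\top a,\qquad F(a,(i,x_i))=\tfrac12\,a^\top A_ix_i .
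\]
We extend such functions linearly to nonnegative measures, write $|w|$ for the mass of a measure $w$, and identify a distribution on $\M$ with its mean in $\Xi$.

One round reveals $F(w,\cdot)$ and $F(\cdot,y)$ for any measures $w$ on $\M$ and $y$ on $\D$. Indeed, normalize both. If $y$ gives mass $\lambda_i$ to the deviations of player $i$, with conditional mean $x_i$, let that player select $d_i+\lambda_i(x_i-d_i)$, and use $\mu^\top A_id_i=0$.

\paragraph{Payoff vectors}
Let $\hat Z=\{0,\dots,n\}\times\{+,-\}\times Z$ and $\omega^*(i,\pm,z)=\pm u_i(z)$. Each pair $(a,b)\in\M\times\D$ has a known distribution $P_{ab}$ on $\hat Z$, defined as follows.
\begin{itemize}
\item For $b=\circ$, return $(0,-,z)$ with $z$ drawn from the profile $(a,d)$.
\item For $b=(i,x_i)$, toss a fair coin. Return either $(i,+,z)$ with $z$ drawn from $(a,x_i,d_{-i})$, or $(i,-,z)$ with $z$ drawn from $(a,d)$.
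\end{itemize}
For $\omega\in[-1,1]^{\hat Z}$ put $F_\omega(a,b)=\E_{P_{ab}}[\omega]$, so that $F=F_{\omega^*}$. The analysis uses only this representation. If the chance probabilities are unknown, one can take $\hat Z=\M\times\D$ instead. The bounds on the number of rounds then survive, but polynomial running time does not.

\section{Model-based learning in a zero-sum game}\label{sec:upper}

This section proves the following guarantee. Omitted proofs are in Appendix~\ref{app:upper}, and the running time is treated in Appendix~\ref{app:time}.

\begin{theorem}[Last-iterate convergence to optimal equilibria]\label{thm:upper}
There are deterministic dynamics such that, in every game and for every $T\ge1$, the strategies $\mu^{(1)},\mu^{(2)},\dots$ played by the mediator satisfy
\[
\err(\mu^{(T)})=O(\rho(T)),\qquad
\err\Big(\frac1T\sum_{t=1}^T\mu^{(t)}\Big)=O\Big(\frac{\sqrt{\Lmax\Lmin}}{T}\Big),
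\]
with absolute constants. Each round takes time polynomial in the size of the game and of a tree-form or DAG-form representation of $\Xi$.
\end{theorem}

The representations of $\Xi$ are those used in~\cite{source}. Hence a round takes polynomial time for communication equilibria and for certification equilibria under the nested range condition. It is fixed-parameter tractable for the correlated concepts treated there.

We first fix a number of steps $R$, each of which will use two rounds. Set
\[
\beta_0=\frac1{160},\qquad \sigma=\frac{\Lmin}{\Lmax},\qquad \delta=\frac{18000\,\Lmax}{R},\qquad \eta=\frac1{\sqrt{\sigma\delta}},\qquad \gamma=\frac\delta\eta=\sqrt\sigma\,\delta^{3/2}.
\]
Thus $\gamma=O(\Lmax\sqrt{\Lmin}/R^{3/2})$, which is the accuracy we aim for.

\subsection{Thresholding without binary search}

Let $\T=\{0,\gamma,2\gamma,\dots\}\cap[0,1]$. For a threshold $\tau\in\T$ define
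\[
g_{\omega,\tau}(a,b)=F_\omega(a,b)+\tau\,\one[b=\circ]-\gamma,\qquad g_\tau=g_{\omega^*,\tau}.
\]
The mediator wants $g_\tau$ to be small. Two facts will be used:
\begin{equation}\label{eq:facts}
g_\tau(\mu^*,b)\le-\gamma\ \text{ for all $b$ and all }\tau\le\OPT,\qquad g_\tau(a,(1,d_1))=-\gamma\ \text{ for all $a$ and }\tau.
\end{equation}

A mediator strategy that meets a threshold also meets every lower one. A deviator strategy that refutes a threshold also refutes every higher one. To exploit both at once, we label pure strategies with thresholds. Let $\cP$ be the convex set of pairs $p=(p_1,p_2)$ of distributions on $\T\times\M$ and $\T\times\D$ that have \emph{the same marginal on $\T$}. For a \emph{pivot} $s\in\T$, define a matrix and a skew-symmetric form by
\[
B^s_\omega\big((\tau,a),(\tau',b)\big)=\one[\tau\ge s]\,\one[\tau'\le s]\;g_{\omega,\tau'}(a,b),\qquad
S^s_\omega(p,r)=r_1^\top B^s_\omega\,p_2-p_1^\top B^s_\omega\,r_2 .
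\]
So $S^s_\omega(p,r)$ measures how much better $p$ does than $r$ when only mediator strategies above the pivot and deviator strategies below it take part.

The algorithm maintains the polytope $\K\subseteq[-1,1]^{\hat Z}$ of payoff vectors consistent with the feedback. It always contains $\omega^*$. Write $p_1^{\ge s}=\sum_{\tau\ge s}p_1(\tau,\cdot)$ and $p_2^{\le s}=\sum_{\tau\le s}p_2(\tau,\cdot)$. To \emph{query $p$ at pivot $s$} means to spend one round observing $F(p_1^{\ge s},\cdot)$ and $F(\cdot,p_2^{\le s})$, and to remove from $\K$ every $\omega$ for which $F_\omega$ gives different answers. Afterwards $p_1^\top B^s_\omega$ and $B^s_\omega p_2$ are known, and they are the same for all $\omega\in\K$.

\subsection{A potential over strategies and payoffs}

Put $K_1=\Lmax/\log|\M|$ and $K_2=\Lmax/\log|\D|$. Both are at least $1$, and $K_1K_2=1/\sigma$. With $\mathrm{Ent}$ the Shannon entropy, define
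\[
H(p)=K_1\mathrm{Ent}(p_1)+K_2\mathrm{Ent}(p_2),\qquad D(p\|q)=K_1\KL(p_1\|q_1)+K_2\KL(p_2\|q_2).
\]
For labeled strategies $j=(\tau,a)$ and $k=(\tau',b)$, define the Euclidean seminorms
\[
\|\omega\|_{jk}^2=\E_{P_{ab}}[\omega^2],\qquad \|\omega\|_p^2=\sum_{j,k}p_1(j)p_2(k)\|\omega\|_{jk}^2 .
\]
Besides $\K$, the algorithm maintains a linear \emph{score} $G$ on $\cP$. The potential is
\[
\Psi=\max_{p\in\cP,\ \omega\in\K}\Phi(p,\omega),\qquad\text{where}\quad \Phi(p,\omega)=G(p)+H(p)-\tfrac1{20}\|\omega\|_p^2 .
\]
The last term is not concave in $(p,\omega)$, but the entropy makes up for it.

\begin{lemma}\label{lem:growth}
The function $\Phi$ is concave on $\cP\times[-1,1]^{\hat Z}$. If $(q,\omega_0)$ maximizes it on $\cP\times\K$, then $q$ has full support, and for all $(p,\omega)\in\cP\times\K$,
\begin{equation}\label{eq:growth}
\Phi(p,\omega)\le\Psi-\tfrac12D(p\|q)-\tfrac1{40}\|\omega-\omega_0\|_q^2 .
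\end{equation}
\end{lemma}

\begin{center}
\fbox{\begin{minipage}{0.95\linewidth}
\textbf{Algorithm 1.} Start with $G=0$, $\K=[-1,1]^{\hat Z}$, and the zero measure $w_\tau$ on $\M$ for each $\tau\in\T$. Repeat $R$ times:
\begin{enumerate}
\item Let $(q,\omega_0)$ maximize $\Phi$ on $\cP\times\K$. Let $s$ be a median of the threshold marginal of $q$.
\item Query $q$ at pivot $s$. Let $\omega_1$ be a point of the updated $\K$ nearest to $\omega_0$ in $\|\cdot\|_q$.
\item Take a proximal step in the model $\omega_1$. That is, find $r\in\cP$ with
\begin{equation}\label{eq:prox}
\eta\,S^s_{\omega_1}(p,r)\le D(p\|q)-D(r\|q)\quad\text{for all }p\in\cP .
\end{equation}
\item Set $\Delta=D(r\|q)$ and $\beta=\beta_0\,\delta/\max\{\delta,\Delta\}$. Query $r$ at pivot $s$. Add $\beta\eta\,S^s_{\omega^*}(\cdot,r)$ to $G$, and add $\beta\eta\,r_1^{\ge s}$ to $w_\tau$ for every $\tau\le s$.
\end{enumerate}
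Return $w_\tau/|w_\tau|$ for the largest $\tau$ such that $w_\tau\neq0$ and $\max_b g_\tau(w_\tau,b)\le\gamma|w_\tau|$.
\end{minipage}}
\end{center}

Line 3 uses no feedback. A solution exists by the minimax theorem, because $\eta S^s_{\omega_1}(p,r)+D(r\|q)-D(p\|q)$ is convex in $r$, concave in $p$, and zero when $r=p$. The final test uses only feedback already received.

The next lemma is the heart of the argument. It holds however large $\eta$ is.

\begin{lemma}\label{lem:descent}
Each step of Algorithm 1 lowers $\Psi$ by at least $\beta\Delta/2$.
\end{lemma}

The reason is that the error made by the model is a product of \emph{three} displacements: $p-q$, $r-q$ and $\omega-\omega_1$. Inequality~\eqref{eq:growth} controls the first and the third, and the choice of $\beta$ controls the second. So every step either has length $\beta_0\eta$ or uses up $\beta_0\delta/2$ of potential, and the available potential is $O(\Lmax)$.

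\begin{proposition}\label{prop:fixed}
Suppose that $\delta\le1/8$ and $R\le\min\{|\M|,|\D|\}$. Then Algorithm 1 uses $2R$ rounds and returns a strategy with error at most $4\gamma$.
\end{proposition}

\begin{proof}
Since $\gamma\ge R^{-3/2}$, we have $\log|\T|\le\log(2R^{3/2})\le3\Lmin$. Hence $0\le H\le8\Lmax$, and initially $\Psi\le8\Lmax$. At all times $\Psi\ge G(p)-1/20$ for every $p$, because $\omega^*\in\K$. Let $Y$ be the sum of $\beta\Delta/2$ over all steps. By Lemma~\ref{lem:descent}, the final score satisfies
\begin{equation}\label{eq:score}
G(p)+Y\le9\Lmax\quad\text{for all }p\in\cP .
\end{equation}

Let $\tau^*$ be the largest threshold that is at most $\OPT$. Put $w=w_{\tau^*}$, and let $W$ be the sum of $\beta\eta\,|r_2^{\le s}|$ over the steps with $s\le\tau^*$. Fix $b\in\D$, and let $p$ play $\mu^*$ and $b$, both with label $\tau^*$. By \eqref{eq:facts}, every step satisfies
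\[
S^s_{\omega^*}(p,r)\ge\one[s\ge\tau^*]\,g_{\tau^*}(r_1^{\ge s},b)+\one[s\le\tau^*]\,\gamma\,|r_2^{\le s}| .
\]
Summing over the steps and using \eqref{eq:score} gives
\begin{equation}\label{eq:main}
g_{\tau^*}(w,b)+\gamma W+Y\le9\Lmax\quad\text{for all }b\in\D .
\end{equation}
For $b=(1,d_1)$ the first term is $-\gamma|w|$, so
\begin{equation}\label{eq:mass}
\gamma(|w|+W)+Y\le9\Lmax+2\gamma|w| .
\end{equation}

We claim that every step adds at least $\beta_0\delta/4$ to the left side of \eqref{eq:mass}. If $\Delta\ge\delta$, then $Y$ grows by $\beta_0\delta/2$. Otherwise $\beta=\beta_0$ and $\Delta<1/8$. By Pinsker's inequality, $r_1$ and $r_2$ are then within total variation distance $1/4$ of $q_1$ and $q_2$. As $s$ is a median of the common marginal of $q_1$ and $q_2$, both $|r_1^{\ge s}|$ and $|r_2^{\le s}|$ are at least $1/4$. Whichever side of $\tau^*$ the pivot lies on, $|w|+W$ grows by at least $\beta_0\eta/4$. The claim follows because $\gamma\eta=\delta$.

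The left side of \eqref{eq:mass} is therefore at least $R\beta_0\delta/4\ge27\Lmax$, which forces $\gamma|w|\ge9\Lmax$. Now \eqref{eq:main} shows that $\tau^*$ passes the final test. So the output $\mu$ satisfies $\max_bg_\tau(\mu,b)\le\gamma$ for some $\tau\ge\tau^*>\OPT-\gamma$. Taking $b=\circ$ gives $c^\top\mu\ge\OPT-3\gamma$. The other choices of $b$ give $\mu^\top A_ix_i\le4\gamma$.
\end{proof}

Horizons that are too short or too long for Proposition~\ref{prop:fixed} are handled by classical methods (Appendix~\ref{app:horizons}). This yields the following.

\begin{corollary}\label{cor:fixed}
For every $T\ge1$, a deterministic algorithm that uses at most $T$ rounds outputs a strategy with error $O(\rho(T))$.
\end{corollary}

\paragraph{Last-iterate convergence}
To prove the rates in Theorem~\ref{thm:upper}, divide time into epochs $k=1,2,\dots$ of length $2^k$. In the first round of epoch $k$, play the output $\bar\mu$ of the previous epoch (any strategy if $k=1$). In the remaining rounds, run the algorithm of Corollary~\ref{cor:fixed}. Whenever it asks for $\mu$, play $(1-4^{-k})\bar\mu+4^{-k}\mu$ instead. The vectors $A_i^\top\mu$ are recovered by linearity, since $A_i^\top\bar\mu$ is known. If the algorithm stops early, play $\bar\mu$ for the rest of the epoch.

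By convexity, every strategy played in epoch $k$ has error at most $\err(\bar\mu)+4^{-k}$. This is $O(\rho(T))$ for every round $T$ of the epoch, because $\rho(T/2)\le2^{3/2}\rho(T)$ and $\rho(T)=\Omega(T^{-3/2})$. The bound on the average follows from convexity and
\[
\sum_{t\ge1}\rho(t)\le\sum_{t\le\Lmax}\sqrt{\Lmin/t}+\sum_{t>\Lmax}\Lmax\sqrt{\Lmin}\;t^{-3/2}=O\big(\sqrt{\Lmax\Lmin}\big).
\]

\section{A matching lower bound}\label{sec:lower}

The rate $\rho$ cannot be improved, even with a single player and a constant objective. The proofs for this section are in Appendix~\ref{app:lower}.

\begin{theorem}\label{thm:lower}
Let $m=T+1$, $N_1\ge3m^2$ and $N_2\ge12m$. Consider simultaneous-move games with one player, in which the mediator has $N_1$ actions and the player has $N_2$ actions besides the direct one, or vice versa. In either case, for every deterministic algorithm that uses $T$ rounds there is such a game, with \eqref{eq:G} feasible, on which its output has equilibrium gap at least
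\[
\frac1{20}\,\min\Big\{1,\ \frac1m\log\frac{N_1}{3m^2}\Big\}\cdot\min\Big\{1,\ \sqrt{\frac1m\log\frac{N_2}{12m}}\Big\}.
\]
\end{theorem}

Assign $N_1$ to the larger side. For any fixed $\kappa>0$ and all large $T$, the bound is $\Omega(\rho(T))$ as soon as the larger side has $T^{2+\kappa}$ pure strategies and the smaller has $T^{1+\kappa}$. The implied constant depends only on $\kappa$. Some condition of this kind is necessary, because $\min\{|\M|,|\D|\}$ rounds reveal $F$ completely.

\begin{corollary}[Zero-sum matrix games]\label{cor:matrix}
Let $F$ be a matrix with entries in $[-1,1]$, accessed through queries $(x,y)\mapsto(F^\top x,Fy)$. Define $\rho$ from the logarithms of its two dimensions. Then $T$ queries suffice to find, deterministically, a pair of strategies with duality gap $O(\rho(T))$. Under the size condition above, this is optimal for deterministic algorithms. In particular, for all small $\eps$ and all $N\ge\eps^{-2}$, the deterministic query complexity of finding an $\eps$-equilibrium of an $N\times N$ game is $\Theta(\eps^{-2/3}\log N)$.
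\end{corollary}

\section{Conclusions}

We showed that optimal equilibria and mechanisms can be learned at the last-iterate rate $\rho(T)$, and that this rate is optimal for deterministic algorithms in games with many strategies. The lower bound concerns the class of all mediator-augmented games; a particular solution concept may have structure that makes it easier.

Three questions remain open. The first is whether randomization can improve the dependence on $\Lmax$ and $\Lmin$. The second is the exact rate when the strategy sets are larger than $T$ but violate the size condition of Section~\ref{sec:lower}. The third is whether $\rho(T)$ can be attained by uncoupled dynamics whose rounds are cheap enough to be practical.

\appendix

\section{Omitted proofs from Section~\ref{sec:upper}}\label{app:upper}

We begin with a change-of-measure estimate that both lemmas use.

\begin{lemma}\label{lem:measure}
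Let $x,x'$ be distributions on a finite set with $\KL(x'\|x)\le\ell$. For every function $f$,
\begin{equation}\label{eq:lin}
|\langle x'-x,f\rangle|\le2\sqrt\ell\,\|f\|_{L^2(x)}+\ell\,\|f\|_\infty .
\end{equation}
If also $\KL(y'\|y)\le\ell'$ and $E$ is a matrix with entries in $[-2,2]$, then
\begin{equation}\label{eq:bilin}
|(x'-x)^\top E\,(y'-y)|\le4\sqrt{\ell\ell'}\,\big(\|E\|_{L^2(x\otimes y)}+\sqrt\ell+\sqrt{\ell'}\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $h=\sqrt{x'}-\sqrt x$, coordinatewise. By Jensen's inequality, $\ell\ge-2\log\sum\sqrt{xx'}\ge2-2\sum\sqrt{xx'}=\|h\|_2^2$. Since $x'-x=2h\sqrt x+h^2$, the Cauchy--Schwarz inequality gives \eqref{eq:lin}.

For \eqref{eq:bilin}, let $f=E(y'-y)$. Applying \eqref{eq:lin} to each row of $E$ gives $\|f\|_{L^2(x)}\le2\sqrt{\ell'}\,\|E\|_{L^2(x\otimes y)}+2\ell'$. Pinsker's inequality gives $\|f\|_\infty\le2\|y'-y\|_1\le4\sqrt{\ell'}$. Now apply \eqref{eq:lin} to $f$.
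\end{proof}

\subsection{Proof of Lemma~\ref{lem:growth}}

Take any $(q,\omega_0)$ and $(p,\omega)$ in $\cP\times[-1,1]^{\hat Z}$, with $q$ of full support. Put
\[
e=\|\omega-\omega_0\|_q,\qquad \ell=\KL(p_1\|q_1)+\KL(p_2\|q_2)\le D(p\|q),\qquad f_{jk}=\|\omega\|_{jk}^2-\|\omega_0\|_{jk}^2 .
\]
Subtract from $\|\omega\|_p^2$ its first-order expansion at $(q,\omega_0)$. The remainder is exactly
\[
\sum_{j,k}(p_1-q_1)(j)\,(p_2-q_2)(k)\,\|\omega_0\|_{jk}^2\;+\;\langle p_1\otimes p_2-q_1\otimes q_2,\,f\rangle\;+\;e^2 .
\]
The first term is at least $-\|p_1-q_1\|_1\|p_2-q_2\|_1\ge-\ell$, by Pinsker's inequality. For the second, note that $|f_{jk}|\le1$ and $|f_{jk}|\le2\|\omega-\omega_0\|_{jk}$, and that $\KL(p_1\otimes p_2\|q_1\otimes q_2)=\ell$. By \eqref{eq:lin}, it is at least $-4e\sqrt\ell-\ell\ge-\frac12e^2-9\ell$. So the remainder is at least $\frac12e^2-10\ell$.

The corresponding remainder of $H$ is $-D(p\|q)$, and $G$ is linear. Therefore
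\[
\Phi(p,\omega)\le\Phi(q,\omega_0)+\big\langle\nabla\Phi(q,\omega_0),\,(p-q,\ \omega-\omega_0)\big\rangle-\tfrac12D(p\|q)-\tfrac1{40}e^2 .
\]
This proves concavity at points of full support, and by continuity everywhere. A maximizer on $\cP\times\K$ has full support, since $\cP$ contains the uniform pair and the entropy has infinite slope at the boundary. At a maximizer the gradient term is nonpositive for $(p,\omega)\in\cP\times\K$, which gives \eqref{eq:growth}. \qed

\subsection{Proof of Lemma~\ref{lem:descent}}

Let $\Phi$ and $\Psi$ refer to the start of the step. Take any $p\in\cP$ and any $\omega$ that remains in $\K$ at the end of the step. Because $r$ was queried, $S^s_{\omega^*}(p,r)=S^s_\omega(p,r)$. It therefore suffices to prove
\begin{equation}\label{eq:goal}
\Phi(p,\omega)+\beta\eta\,S^s_\omega(p,r)\le\Psi-\tfrac12\beta\Delta .
\end{equation}
Write $\xi=D(p\|q)$, $e=\|\omega-\omega_0\|_q$ and $E=B^s_\omega-B^s_{\omega_1}$. The point $\omega_1$ is a projection of $\omega_0$ onto a convex set that contains $\omega$, so $\|\omega-\omega_1\|_q\le e$. By Jensen's inequality, $|E_{jk}|\le\|\omega-\omega_1\|_{jk}\le2$, and hence $\|E\|_{L^2(q_1\otimes q_2)}\le e$.

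Both $\omega$ and $\omega_1$ are consistent with the query of $q$. Thus $q_1^\top E=0$ and $Eq_2=0$, and
\[
S^s_\omega(p,r)-S^s_{\omega_1}(p,r)=(r_1-q_1)^\top E\,(p_2-q_2)-(p_1-q_1)^\top E\,(r_2-q_2).
\]
Apply \eqref{eq:bilin} to the first term with $(\ell,\ell')=(\Delta/K_1,\xi/K_2)$, and to the second with $(\ell,\ell')=(\xi/K_1,\Delta/K_2)$. As $K_1K_2=1/\sigma$ and $K_1,K_2\ge1$, we obtain
\[
S^s_\omega(p,r)-S^s_{\omega_1}(p,r)\le8\sqrt{\sigma\Delta\xi}\;\big(e+\sqrt\xi+\sqrt\Delta\big).
\]
The choice of $\beta$ ensures $\beta\le\beta_0$ and $\beta\Delta\le\beta_0\delta$. Hence $\beta\eta\sqrt{\sigma\Delta}=\beta\sqrt{\Delta/\delta}\le\sqrt{\beta\beta_0}$, and
\begin{align*}
\beta\eta\big(S^s_\omega(p,r)-S^s_{\omega_1}(p,r)\big)
&\le8\beta_0\,e\sqrt\xi+8\beta_0\,\xi+8\sqrt{\beta_0\xi}\,\sqrt{\beta\Delta}\\
&\le4\beta_0\,e^2+44\beta_0\,\xi+\tfrac12\beta\Delta .
\end{align*}
By \eqref{eq:prox}, $\beta\eta\,S^s_{\omega_1}(p,r)\le\beta_0\xi-\beta\Delta$. Adding these two bounds to \eqref{eq:growth} shows that the left side of \eqref{eq:goal} is at most
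\[
\Psi-\big(\tfrac12-45\beta_0\big)\xi-\big(\tfrac1{40}-4\beta_0\big)e^2-\tfrac12\beta\Delta .
\]
Both brackets are nonnegative for $\beta_0=1/160$. \qed

\subsection{Proof of Corollary~\ref{cor:fixed}}\label{app:horizons}

Let $T_0=\min\{\dim\operatorname{span}\Xi,\ \sum_i\dim\operatorname{span}X_i\}$, so that $T_0\le\min\{|\M|,|\D|\}$.

\emph{Long horizons.} If $T\ge T_0$, query a basis of strategies on the side that attains the minimum. On the players' side, do so for one player at a time while the others are direct. This determines every bilinear form $A_i$, and \eqref{eq:G} is then solved exactly by linear programming~\cite{ZS}.

\emph{Intermediate horizons.} If $T<T_0$ and $R=\lfloor T/2\rfloor\ge144000\,\Lmax$, then $\delta\le1/8$ and Proposition~\ref{prop:fixed} applies.

\emph{Short horizons.} Otherwise $T=O(\Lmax)$, and it suffices to achieve error $O(\sqrt{\Lmin/T})$. We may assume $T\ge2$. Run $R=\lfloor T/2\rfloor$ iterations of multiplicative weights on the smaller side. For payoffs in $[-1,1]$, its average regret is at most some known $\eps=O(\sqrt{\Lmin/R})$~\cite{FS}. There are two cases, both classical.

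If $|\D|\le|\M|$, we follow~\cite{PST}. The learner chooses a distribution $y_t$ on deviations. Query $y_t$, let $\mu_t$ maximize $c^\top\mu$ over $\Xi$ subject to $F(\mu,y_t)\le0$, and query $\mu_t$. The learner receives the gains $F(\mu_t,\cdot)$. Since $\mu^*$ is always feasible, the average $\bar\mu$ has $c^\top\bar\mu\ge\OPT$. The regret bound gives $F(\bar\mu,b)\le\eps$ for every deviation $b$.

If $|\M|<|\D|$, we use switching steps~\cite{Pol}. The learner chooses $\mu_t$, which we query. If some deviation $b$ has $F(\mu_t,b)>\eps$, query $b$ and give the learner the loss $F(\cdot,b)$. Otherwise call $\mu_t$ admissible and give the loss $F(\cdot,\circ)$. If no admissible iterate had $c^\top\mu_t\ge\OPT-\eps$, every iteration would lose more than $\eps$ relative to $\mu^*$, contradicting the regret bound. So the admissible iterate with the largest objective has error at most $2\eps$. \qed

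\section{Per-iteration complexity}\label{app:time}

Assume that the game has rational data, and that $\Xi$ is given by a tree-form or DAG-form decision problem~\cite{DAG}. We take $\M$ to be the set of pure strategies of that problem; each of them reaches any decision point at most once. Below, ``polynomial'' refers to the size of this input. Once an epoch is long enough to solve \eqref{eq:G} exactly, the dynamics play the solution forever. So only polynomial horizons occur, and $|\T|$, $\eta$, $1/\delta$ and $\max_p|G(p)|$ are all polynomially bounded.

\paragraph{Compact representation}
Prefix each side's decision problem with the choice of $\tau$ and, for the deviator, with the choice of a player or of $\circ$. Then $p_1$ and $p_2$ induce flows in decision problems of polynomial size. The constraint defining $\cP$ and the functions $G$, $S^s_\omega$ and $\|\omega\|_p^2$ depend on $p$ only through these flows.

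Apply the chain rule for entropy to the decision points in topological order. It shows that, among distributions with a given flow, the behavioral one has the largest entropy. That entropy is the sum, over decision points, of the reach probability times the entropy of the local action. This is the dilated entropy, an explicit concave function of the flow (cf.~\cite{FLLK,Bai}). Hence $q$ is behavioral. It follows that $D(p\|q)+H(p)$ is linear in the flows of $p$, so in \eqref{eq:prox} both $p$ and $r$ may be taken behavioral. The same facts implement multiplicative weights in Appendix~\ref{app:horizons}. Finally, $\K$ is a box cut by polynomially many linear equations.

Lines 1, 2 and 3 of Algorithm 1 are therefore a concave maximization, a convex quadratic program and a convex-concave saddle-point problem. Each is over explicit polytopes of polynomial dimension. The ellipsoid method solves them to additive accuracy $2^{-B}$ in time polynomial in the input size and $B$~\cite{GLS}.

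\paragraph{Precision}
Apply \eqref{eq:growth} to pairs of point masses. It shows that the exact maximizer $q$ gives every labeled strategy probability at least $2^{-\mathrm{poly}}$. Fix $\zeta=2^{-\mathrm{poly}}$. By \eqref{eq:growth} again, a large enough polynomial $B$ yields a rational behavioral $\tilde q\in\cP$ and a rational $\tilde\omega_0\in\K$ such that $|\log(\tilde q/q)|\le\zeta$ coordinatewise and $\|\tilde\omega_0-\omega_0\|_q\le\zeta$. Thus \eqref{eq:growth} holds at $(\tilde q,\tilde\omega_0)$ up to an additive error $\mathrm{poly}\cdot\zeta$. The same is true of the projection inequality and of \eqref{eq:prox} for approximate solutions of Lines 2 and 3.

We round $\tilde q$, $\tilde r$ and the scalar parameters to a fixed polynomial number of bits, staying in $\cP$, and query the rounded points. The description of $\K$ then stays polynomial, and the identities $\tilde q_1^\top E=0$ and $E\tilde q_2=0$ hold exactly. So Lemma~\ref{lem:descent} holds up to an additive error $\mathrm{poly}\cdot\zeta$. These errors only add up, because $\Psi$ is defined from the actual $G$ and $\K$. For small enough $\zeta$ their sum is at most $1/2$. This is absorbed in \eqref{eq:score}, since $1/20+1/2\le\log2\le\Lmax$. The proof of Theorem~\ref{thm:upper} is complete.

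\section{Omitted proofs from Section~\ref{sec:lower}}\label{app:lower}

\subsection{Proof of Theorem~\ref{thm:lower}}

Put
\[
\alpha=\min\Big\{1,\frac1m\log\frac{N_1}{3m^2}\Big\},\qquad
\theta=\frac12\min\Big\{1,\sqrt{\frac1m\log\frac{N_2}{12m}}\Big\}.
\]
We may assume that both are positive, and we must prove a gap of $\alpha\theta/10$. We build an $N_1\times N_2$ matrix $B$ while answering arbitrary queries $(x^{(t)},y^{(t)})\in\R^{N_1}\times\R^{N_2}$ for $B^\top x^{(t)}$ and $By^{(t)}$. The algorithm's output is treated as part of query number $m$.

We use one standard fact. A box containing the origin, intersected with $k$ hyperplanes through the origin, has a vertex. At most $k$ coordinates of that vertex lie strictly between their bounds.

\paragraph{Construction}
Let $I_0$ be the set of all rows, let $h_0=\theta\one\in\R^{N_2}$, and let $\nu_0$ be the uniform distribution on columns. Products of vectors are coordinatewise. After seeing query $t\in\{1,\dots,m\}$, do the following.
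\begin{enumerate}
\item Choose a vertex $f_t\in[-1,\alpha]^{I_{t-1}}$, extended by zero to the other rows, that is orthogonal to $\one$ and to $x^{(1)},\dots,x^{(t)}$. Put $I_t=\{j:f_t(j)=\alpha\}$.
\item Choose a vertex $h_t\in[-1,1]^{N_2}$ that is orthogonal to $y^{(1)},\dots,y^{(t)}$, to $\nu_{t-1}h_s$ for $0\le s<t$, and to $\nu_{t-1}^2$. Put $\nu_t=\nu_{t-1}(\one+\lambda_th_t)$, where $\lambda_t=\theta/\langle\nu_{t-1},h_t^2\rangle$.
\item Answer according to $B_t=\sum_{s=1}^tf_s(h_{s-1}-h_s)^\top$.
\end{enumerate}
Let $B=B_m$ and $B'=B+f_mh_m^\top$. Both matrices are consistent with the answer to every query $t\le T$. Indeed, $f_s\perp x^{(t)}$ and $h_{s-1},h_s\perp y^{(t)}$ whenever $s>t$.

\paragraph{A row survives}
The vector $f_t$ sums to zero. On $I_{t-1}$, all but at most $m+1$ of its coordinates equal $-1$ or $\alpha$. Hence $|I_t|\ge|I_{t-1}|/(1+\alpha)-(m+1)$, and
\[
|I_m|\ge N_1e^{-\alpha m}-m(m+1)\ge3m^2-m(m+1)>0 .
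\]
Fix $j^*\in I_m$. By telescoping, row $j^*$ of $B$ equals $\alpha(\theta\one-h_m)$, and row $j^*$ of $B'$ equals $\alpha\theta\one$.

\paragraph{The entries are bounded}
If $j\in I_{t-1}\setminus I_t$, then row $j$ of $B$ equals $\alpha(h_0-h_{t-1})+f_t(j)(h_{t-1}-h_t)$. The matrix $B'$ differs from $B$ only on the rows in $I_{m-1}$, where it equals $\alpha(h_0-h_{m-1})+f_m(j)h_{m-1}$. So all entries of $B$ and $B'$ lie in $[-4,4]$.

\paragraph{A column mixture equalizes the chain}
We show by induction that $\nu_t$ is a distribution, that $\langle\nu_t,h_s\rangle=\theta$ for all $s\le t$, and that
\[
\|\nu_t\|_2^2\le\frac{(1+4\theta^2)^t}{N_2}\le\frac{e^{4\theta^2m}}{N_2}\le\frac1{12m}.
\]
This is clear for $t=0$. For $t\ge1$, at most $2t+1\le3m$ coordinates of $h_t$ lie in $(-1,1)$. Their $\nu_{t-1}$-mass is at most $\sqrt{3m}\,\|\nu_{t-1}\|_2\le1/2$. Thus $\lambda_t\le2\theta\le1$, and $\nu_t\ge0$.

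Orthogonality to $\nu_{t-1}h_s$ preserves the mean of $h_s$ for each $s<t$. For $s=0$ it shows that $\nu_t$ has mass one and that $\langle\nu_{t-1},h_t\rangle=0$. The choice of $\lambda_t$ then gives $\langle\nu_t,h_t\rangle=\theta$. Orthogonality to $\nu_{t-1}^2$ gives $\|\nu_t\|_2^2\le(1+\lambda_t^2)\|\nu_{t-1}\|_2^2$, which completes the induction. With $\nu=\nu_m$, we conclude that
\[
B\nu=0,\qquad B'\nu=\theta f_m .
\]

\paragraph{The two games}
In both games the mediator's utility is zero and the direct action gives the player utility $1/2$. Every other action gives $1/2$ plus a gain in $[-1/2,1/2]$, specified below. A round of feedback is simulated by one query to the matrix, so the algorithm behaves in the game as it did in the construction.

Suppose first that the mediator picks a column. Let the gains be $B/10$. Then $\nu$ is an exact equilibrium. The output $y^{(m)}$ is a distribution orthogonal to $h_m$, so the deviation $j^*$ gains $\alpha\theta/10$ against it.

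Suppose now that the mediator picks a row. Let the gains be $(\alpha\theta\,\one\one^\top-B')/10$. Then $j^*$ is an exact equilibrium. The output $x^{(m)}$ is a distribution orthogonal to $f_m$, so the mixed deviation $\nu$ gains $\alpha\theta/10$ against it. \qed

\subsection{Proof of Corollary~\ref{cor:matrix}}

For the upper bound, let $\M$ and $\D$ be the rows and the columns, with the rows minimizing. If $T=O(\Lmax)$, multiplicative weights on the smaller side against best responses gives duality gap $O(\sqrt{\Lmin/T})$~\cite{FS}. Otherwise run the steps of Algorithm 1 with $R=\lfloor T/2\rfloor$, $\hat Z=\M\times\D$, the single threshold $\T=\{0\}$, and $B^0_\omega=F_\omega$. Lemmas~\ref{lem:growth} and~\ref{lem:descent} and inequality \eqref{eq:score} hold with the same proofs.

Let $\Lambda$ be the sum of the step lengths $\beta\eta$, and output the average of the pairs $r$ weighted by these lengths. Its duality gap equals $\max_pG(p)/\Lambda$. So \eqref{eq:score} gives $\Lambda\cdot\mathrm{gap}+Y\le9\Lmax$, and in particular $Y\le9\Lmax$. Each step adds at least $\beta_0\delta/2$ to $\gamma\Lambda+Y$, whence $\gamma\Lambda\ge45\Lmax$. The gap is therefore at most $\gamma/5=O(\rho(T))$.

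For the lower bound, use the matrix $B/4$ from the previous proof, with the rows maximizing. Negating and transposing it covers the other assignment of sizes. For the output $(x,y)$, the row $j^*$ earns $\alpha\theta/4$ against $y$, while the mixture $\nu$ holds $x$ to zero. So the duality gap is at least $\alpha\theta/4$.

Finally, let $N\ge\eps^{-2}$ and $T=\Theta(\eps^{-2/3}\log N)$, with $\eps$ small. Then $\log N\le T\le N^{2/5}$. Hence the size condition holds and $\rho(T)=(\log N/T)^{3/2}$, which gives the last claim. \qed

\end{document}
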